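\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Normally hyperbolic invariant tori by averaging]
{A short proof of the averaging theorem\\ for normally hyperbolic invariant tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Averaging theory locates invariant manifolds of a periodic differential
equation by means of an autonomous one, called the guiding system. Pereira,
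Novaes, and C\^andido proved that, in the plane and at any order of averaging,
an attracting hyperbolic limit cycle of the guiding system gives rise to an
attracting normally hyperbolic invariant torus surrounding a periodic solution.
We give a short, self-contained proof of their theorem. A single graph
transform, applied to the time-$T$ map in Floquet coordinates, yields the
existence, the $C^r$ regularity, the $r$-normal hyperbolicity, and the
convergence of the torus. The proof uses no averaging transformation, no
continuation argument, and no theorem on invariant manifolds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the main result}

Equilibria, periodic orbits, and invariant tori organize the long-term
behavior of a differential equation, and tori are the hardest of the three to
locate. For small periodic vector fields, the \emph{averaging method} reduces
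the search for a torus to the search for a limit cycle of an autonomous system.
At first order, this is due to Bogoliubov and Mitropolsky \cite{BM} and to Hale
\cite{Hale}.

Pereira, Novaes, and C\^andido \cite{PNC} extended the reduction to every order
and showed that the torus is normally hyperbolic. The obstacle is that the
attraction toward the torus vanishes with the perturbation parameter, so the
persistence theorems of \cite{Fenichel,HPS} do not apply directly. They
overcome it with the continuation method of Chicone and Liu \cite{CL}, which
uses those theorems together with a long series of a priori $C^2$ estimates for
an auxiliary two-parameter family. Novaes and Pereira later gave two other
treatments, both valid in any dimension. The first \cite{NP24} adapts Hale's
integral equations and gives a torus of class $C^{r-\ell}$, in the notation
below, along with its stability. The second \cite{NP26} gives normal
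hyperbolicity, also for tori of higher dimension, when $r-\ell\geq3$. It
combines continuation with an existence theorem for invariant manifolds of
singularly perturbed systems.

The purpose of this paper is to prove the theorem of \cite{PNC} by elementary
means. It concerns equations in the \emph{standard form}
\begin{equation}\label{eq:std}
\dot x=\sum_{i=1}^N\e^iF_i(t,x)+\e^{N+1}\tilde F(t,x,\e),
\qquad (t,x,\e)\in\R\times U\times[0,\e_0].
\end{equation}
Here $U\subset\R^2$ is open and bounded, and all the functions are
$T$-periodic in $t$ and of class $C^r$ for an integer $r\geq2$. Adding the
equation $\dot t=1$ produces a flow $\Phi_t$ on the \emph{extended phase space}
$\s^1\times U$, where $\s^1=\R/T\Z$.

\subsection{The averaging method}
The \emph{Melnikov functions} of \eqref{eq:std} are $\f_0=0$ and
$\f_i(z)=y_i(T,z)/i!$, where
\begin{equation}\label{eq:yi}
y_i(t,z)=\int_0^t\Big(i!\,F_i(s,z)+\sum_{j=1}^{i-1}\sum_{m=1}^{j}
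\frac{i!}{j!}\,\p_x^mF_{i-j}(s,z)\,B_{j,m}(y_1,\dots,y_{j-m+1})(s,z)\Big)ds
\end{equation}
(see \cite{LNT,Novaes}). The partial Bell polynomials $B_{j,m}$ are defined by
the formal identity
\begin{equation}\label{eq:bell}
\frac1{m!}\Big(\sum_{j\geq1}\frac{\e^j}{j!}\,y_j\Big)^m
=\sum_{j\geq m}\frac{\e^j}{j!}\,B_{j,m}(y_1,\dots,y_{j-m+1}).
\end{equation}
If $\f_\ell$ is the first Melnikov function that is not identically zero, the
\emph{guiding system} is
\begin{equation}\label{eq:guiding}
\dot z=g(z):=\frac1T\,\f_\ell(z).
\end{equation}

To speak of a hyperbolic cycle of \eqref{eq:guiding}, one must be able to form
$\f_\ell$ and differentiate it. It is therefore understood that the derivatives
this involves, namely $\p_x^mF_i$ for $m\leq\ell-i+1$, exist and are
continuous. This is automatic when $\ell\leq r$, and it loses nothing with
respect to \cite{PNC} (see Remark~\ref{rem:smooth}).

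\subsection{Main result}
A compact invariant $C^r$ manifold $M$ is \emph{attracting and $r$-normally
hyperbolic} if there are constants $C>0$ and $\nu_2>r\nu_1>0$ such that, at
every point of $M$,
\begin{equation}\label{eq:nh}
\|D\Phi_t|_{TM}\|\leq Ce^{\nu_1|t|}\quad(t\in\R),\qquad
\|D^\perp\Phi_t\|\leq Ce^{-\nu_2t}\quad(t\geq0).
\end{equation}
Here $D^\perp\Phi_t$ is the map induced on the normal bundle, that is, on
vectors modulo $TM$. Fenichel's two Lyapunov-type numbers are then at most
$e^{-\nu_2}<1$ and $\nu_1/\nu_2<1/r$, which is the condition verified in
\cite{PNC}.

\begin{mtheorem}[{\cite[Theorem A]{PNC}}]\label{thm:A}
Let $\ell\in\{1,\dots,N\}$ be such that $\f_0=\dots=\f_{\ell-1}=0$ and
$\f_\ell\neq0$. Let $\gamma$ be an attracting hyperbolic limit cycle of
\eqref{eq:guiding}, traced by the periodic solution $\varphi$. Then the
following statements hold for every sufficiently small $\e>0$.
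\begin{itemize}
\item[(a)] In the extended phase space, \eqref{eq:std} has an attracting
$r$-normally hyperbolic invariant torus $M_\e$ of class $C^r$.
\item[(b)] $M_\e$ converges to $\s^1\times\gamma$ as $\e\to0$. More precisely,
its sections at the times $t\in[0,T]$ have parametrizations that converge to
$\varphi$ in $C^1$, uniformly in $t$.
\item[(c)] $M_\e$ surrounds a $T$-periodic solution of \eqref{eq:std}.
\end{itemize}
\end{mtheorem}

Statement (c) presupposes that the equation is defined inside $\gamma$, that
is, that the region bounded by $\gamma$ lies in $U$. This is used tacitly in
\cite{PNC} and cannot be omitted: the system $\dot\varrho=\e(1-\varrho)$,
$\dot\vartheta=\e$, in polar coordinates on an annulus, has no $T$-periodic
solution for $0<\e T<2\pi$. Statements (a) and (b) do not need it.

The idea of the proof is the following. The time-$T$ map of \eqref{eq:std}
differs by $o(\e^\ell)$, in the $C^1$ norm, from an Euler step of length
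$T\e^\ell$ for the guiding system. The Euler step contracts toward $\gamma$ by
an amount of order $\e^\ell$. A graph transform only requires the error to be
small \emph{relative to} the contraction, so it does not matter that both tend
to zero. Derivatives with respect to time, which cause much of the work in
\cite{CL,PNC}, are never estimated. Derivatives of the torus of order two or
more need no bound that is uniform in $\e$.

The tools are classical. The graph transform is Hadamard's \cite{Hadamard} and
underlies \cite{Fenichel,HPS}. Its use for weakly contracting maps of an
annulus, with contraction in $C^0$ and regularity by compactness, follows
Lanford's account of the Ruelle--Takens theorem \cite{Lanford}. Invariant
manifold theorems with explicit constants, much more general than our
Proposition~\ref{prop:graph}, can be found in \cite{NS}. The closest precedent
for our approach is the construction of invariant curves of numerical
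integrators near a hyperbolic cycle \cite{BH,Beyn,Eirola}. In averaging theory,
the expansion of the time-$T$ map comes from \cite{LNT}, and it was used in
\cite{CN,Pereira} to obtain tori from local bifurcations. Our contribution is
to show that these tools give all of Theorem~\ref{thm:A}, with no loss of
derivatives, by an argument short enough to be written out in full.

Section~\ref{sec:map} puts the time-$T$ map in suitable coordinates, and
Section~\ref{sec:proof} proves Theorem~\ref{thm:A}. A routine Taylor expansion
is left to the Appendix.

\section{Transformed time-\texorpdfstring{$T$}{T} map}\label{sec:map}

From now on, the hypotheses of Theorem~\ref{thm:A} are in force. Let
$x(t,z,\e)$ be the solution of \eqref{eq:std} with $x(0,z,\e)=z$, and set
\[
P_\e(z)=x(T,z,\e),\qquad \delta=T\e^\ell .
\]
The map $P_\e$ is of class $C^r$. The next lemma, proved in the Appendix,
expresses the fact that the Melnikov functions are its Taylor coefficients in
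$\e$.

\begin{lemma}\label{lem:exp}
Let $K\subset U$ be compact. As $\e\to0$,
\begin{itemize}
\item[(i)] $x(t,z,\e)-z$ and its $z$-derivative are $O(\e)$, uniformly on
$[0,T]\times K$;
\item[(ii)] $P_\e=\id+\delta g_\e$, where $g_\e\to g$ and $Dg_\e\to Dg$
uniformly on $K$.
\end{itemize}
\end{lemma}

Let $\omega$ be the least period of $\varphi$, and let $\TT=\R/\omega\Z$. The
nontrivial multiplier of $\gamma$ is positive by Liouville's formula, so it
equals $e^{-\mu\omega}$ for some $\mu>0$. Fix
\[
\beta=\frac{\mu}{2r+3}.
\]

\begin{lemma}\label{lem:chart}
There are a $C^\infty$ function $v:\TT\to\R^2$ and an annulus
$A=\TT\times[-w,w]$ with the following properties. The map
$\Xi(\theta,\rho)=\varphi(\theta)+\rho\,v(\theta)$ is a $C^2$ diffeomorphism
from a neighborhood of $A$ onto an open subset of $U$. The $C^1$ vector field
$X=(D\Xi)^{-1}\,g\circ\Xi$ satisfies $X(\theta,0)=(1,0)$, and every entry of
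$DX-\diag(0,-\mu)$ has modulus less than $\beta$ on $A$.
\end{lemma}

\begin{proof}
The variational equation $\xi'=Dg(\varphi)\xi$ has a solution $\xi$, everywhere
independent of $\varphi'$, with $\xi(\theta+\omega)=e^{-\mu\omega}\xi(\theta)$.
The $C^1$ function $v_0=e^{\mu\theta}\xi$ is $\omega$-periodic and satisfies
$Dg(\varphi)v_0-v_0'=-\mu v_0$. If a smooth $v$ is close enough to $v_0$ in
$C^1$, then $\varphi'$ and $v$ are everywhere independent and
\[
Dg(\varphi)v-v'=b_1\varphi'+(b_2-\mu)v,
\qquad |b_1(\theta)|,\,|b_2(\theta)|<\beta .
\]
Since $g$ is $C^1$, $\varphi$ is a $C^2$ embedding of $\TT$. Hence $\Xi$ is a
$C^2$ diffeomorphism near $\TT\times\{0\}$. The field $X=(X^1,X^2)$ is
determined by
\[
g(\varphi+\rho v)=X^1(\varphi'+\rho v')+X^2v .
\]
Setting $\rho=0$ gives $X(\theta,0)=(1,0)$, so $\p_\theta X(\theta,0)=0$.
Differentiating in $\rho$ at $\rho=0$ gives
$\p_\rho X(\theta,0)=(b_1,b_2-\mu)$. Thus the bound on $DX$ holds for $\rho=0$,
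and by continuity it holds on $A$ if $w>0$ is small.
\end{proof}

To keep all $r$ derivatives of $P_\e$, we need a $C^r$ chart. Choose $C^r$
functions $\varphi_\e:\TT\to\R^2$ that converge to $\varphi$ in $C^2$ as
$\e\to0$ (take $\varphi_\e=\varphi$ if $\varphi$ is already $C^r$), and set
$\Xi_\e=\varphi_\e+\rho v$. Then $\Xi_\e\to\Xi$ in $C^2$. So, for small $\e$,
$\Xi_\e$ is a $C^r$ diffeomorphism near $A$, and its inverse $\Psi_\e$
converges to $\Xi^{-1}$ in $C^2$ on a fixed neighborhood of $\Xi(A)$.

Consider the $C^r$ map $Q_\e=\Psi_\e\circ P_\e\circ\Xi_\e$ on $A$. By the
fundamental theorem of calculus, $Q_\e=\id+\delta X_\e$, where
\[
X_\e(\theta,\rho)=\int_0^1D\Psi_\e\big(z+s\delta g_\e(z)\big)\,g_\e(z)\,ds,
\qquad z=\Xi_\e(\theta,\rho).
\]
The maps $D\Psi_\e$, $g_\e$, and $\Xi_\e$ all converge in $C^1$, and
$\delta\to0$. Therefore
\begin{equation}\label{eq:Q}
Q_\e=\id+\delta X_\e,\qquad X_\e\to X\ \text{ in } C^1(A).
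\end{equation}

\section{Graph transform and proof of the main result}\label{sec:proof}

Section~\ref{sec:gt} states a criterion for a map of an annulus to have an
invariant curve. Theorem~\ref{thm:A} is deduced from it in
Section~\ref{sec:thm}, and the criterion is proved in Section~\ref{sec:prop}.
Throughout, $\|\cdot\|$ applied to a function is the supremum norm.

\subsection{A criterion for invariant curves}\label{sec:gt}
Given $\lambda\in(0,1)$, set
\[
\eta=\frac{1-\lambda}{2r+3},\qquad \alpha=1-2\eta,\qquad \kappa=\lambda+2\eta .
\]
Then $\alpha>1/2$ and, by Bernoulli's inequality,
\begin{equation}\label{eq:gap}
\kappa+\eta=1-2r\eta\leq\alpha^r\leq\alpha<1 .
\end{equation}
In the next result, the admissible error $\eta$ is a fixed fraction of
$1-\lambda$, however close $\lambda$ is to $1$.

\begin{proposition}\label{prop:graph}
Let $Q=(\Theta,R):A\to\TT\times\R$ be of class $C^r$. Assume that every entry
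of $DQ-\diag(1,\lambda)$ has modulus at most $\eta$, and that
$\|R(\cdot,0)\|\leq\eta w$. Then $Q(A)\subset A$, and there is a $C^r$ function
$h:\TT\to[-w,w]$ whose graph is mapped onto itself by $Q$. Moreover:
\begin{itemize}
\item[(i)] $\eta\|h\|\leq\|R(\cdot,0)\|$ and
$\eta\|h'\|\leq\|(\p_\theta R)(\cdot,h(\cdot))\|$;
\item[(ii)] $|R(\theta,\rho)-h(\Theta(\theta,\rho))|\leq\kappa\,|\rho-h(\theta)|$
on $A$;
\item[(iii)] along the graph, $DQ$ is upper triangular in the frame
$e_1=(1,h')$, $e_2=(0,1)$. Its first diagonal entry lies in
$[\alpha,\alpha^{-1}]$, and the second has modulus at most $\kappa$.
\end{itemize}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:thm}
Take $\lambda=1-\mu\delta$, so that $\eta=\beta\delta$, and let $R_\e$ be the
second component of $Q_\e$. By \eqref{eq:Q},
\[
\frac{DQ_\e-\diag(1,\lambda)}{\eta}=\frac{DX_\e-\diag(0,-\mu)}{\beta},
\qquad
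\frac{R_\e(\theta,0)}{\eta}=\frac{X^2_\e(\theta,0)}{\beta}.
\]
By Lemma~\ref{lem:chart}, the entries of the first expression have modulus less
than $1$ for small $\e$, and the second expression tends to $0$ uniformly. So
Proposition~\ref{prop:graph} gives a function $h_\e$. By (i), $\|h_\e\|\to0$.
Since $\p_\theta X^2(\theta,0)=0$, (i) then also gives
\[
\|h_\e'\|\leq\beta^{-1}\|(\p_\theta X_\e^2)(\cdot,h_\e(\cdot))\|\to0 .
\]
Hence $\psi_\e=\varphi_\e+h_\e v$ is a $C^r$ embedding of $\TT$ that converges
to $\varphi$ in $C^1$, and its image $\Gamma_\e$ satisfies
$P_\e(\Gamma_\e)=\Gamma_\e$.

\smallskip
\noindent\emph{The torus and its convergence.}
The solutions starting on $\Gamma_\e$ exist for all time. The map
\[
(t,\theta)\mapsto\big(t,x(t,\psi_\e(\theta),\e)\big)
\]
is a $C^r$ embedding of $\R\times\TT$ in $\R\times U$, and its image is
invariant under $t\mapsto t+T$. The quotient is a compact invariant $C^r$
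surface $M_\e\subset\s^1\times U$. It is a torus because, by (iii), $P_\e$
preserves the orientation of $\Gamma_\e$. Its sections are parametrized by
$x(t,\psi_\e(\cdot),\e)$, so (b) follows from Lemma~\ref{lem:exp}(i).

\smallskip
\noindent\emph{Normal hyperbolicity.}
By (ii), $M_\e$ attracts exponentially all solutions that start in the
neighborhood $\Xi_\e(A)$ of $\Gamma_\e$. At the points of
$\{0\}\times\Gamma_\e$, take the frame formed by the generator $Y$ of $\Phi_t$
and the vectors $(0,D\Xi_\e e_1)$ and $(0,D\Xi_\e e_2)$. The first two vectors
span $TM_\e$. The map $D\Phi_T$ preserves $Y$ and acts on the other two vectors
as described in (iii). Define $\nu_1$ and $\nu_2$ by
\[
e^{-\nu_1T}=\alpha,\qquad e^{-\nu_2T}=\kappa .
\]
Iterating, we obtain \eqref{eq:nh} at these points for $t\in T\Z$. Any orbit
segment in $M_\e$ differs from one of this kind by two pieces of duration at
most $T$. By compactness, these pieces only change the constant $C$. Finally,
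$\nu_2>r\nu_1$ because $\kappa<\alpha^r$ by \eqref{eq:gap}. This proves (a).

\smallskip
\noindent\emph{The periodic solution.}
Let $\Delta\subset U$ be the closed region bounded by $\gamma$. The field $g$
has index $1$ along its periodic orbit $\gamma$, and $g_\e\to g$ uniformly on
$\Delta$. So, for small $\e$, the field $g_\e$ also has index $1$ along
$\gamma$ and vanishes at some $z_\e\in\Delta$. Thus $P_\e(z_\e)=z_\e$, and
$x(t,z_\e,\e)$ is $T$-periodic. Since $g$ has no zeros near $\gamma$, the
distance from $z_\e$ to $\gamma$ is bounded below independently of $\e$. By (b)
and Lemma~\ref{lem:exp}(i), the winding number of the section of $M_\e$ at time
$t$ about $x(t,z_\e,\e)$ equals that of $\gamma$ about $z_\e$, which is $\pm1$.
This proves (c).\qed

\begin{remark}
The torus also has the graph form given in \cite[Theorem B]{PNC}. Let
$(\sigma,\rho)$ be any $C^r$ tubular coordinates in which
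$\gamma=\{\rho=0\}$. By (b), for small $\e$, $\sigma$ restricts to a
diffeomorphism from each section of $M_\e$ onto the circle. So $(t,\sigma)$ are
global $C^r$ coordinates on $M_\e$, and $\rho$ is a $C^r$ function of them.
\end{remark}

\subsection{Proof of Proposition \ref{prop:graph}}\label{sec:prop}
Write $DQ=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. At every
point of $A$, and for every $|p|\leq1$, the hypothesis gives
\begin{equation}\label{eq:basic}
\alpha\leq a+bp\leq\alpha^{-1},\qquad |c+dp|\leq\kappa,\qquad |d-bp|\leq\kappa .
\end{equation}
In particular $|d|\leq\kappa$. Hence $|R|\leq\eta w+\kappa w\leq w$, and
$Q(A)\subset A$.

\smallskip
\noindent\emph{Step 1: graphs are mapped to graphs.}
Start from $h_0=0$. Suppose that $h_j:\TT\to[-w,w]$ is $C^r$ with
$|h_j'|\leq1$. The circle map $\phi_j(\theta)=\Theta(\theta,h_j(\theta))$ has
derivative $a+bh_j'\in(0,2)$. Its degree is the mean of this derivative, so the
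degree is $1$ and $\phi_j$ is a $C^r$ diffeomorphism. Therefore $Q$ maps the
graph of $h_j$ onto the graph of a $C^r$ function $h_{j+1}:\TT\to[-w,w]$, and
\begin{equation}\label{eq:gt}
h_{j+1}\circ\phi_j=R(\cdot,h_j),\qquad
h_{j+1}'\circ\phi_j=\frac{c+dh_j'}{a+bh_j'} .
\end{equation}
By \eqref{eq:basic}, $|h_{j+1}'|\leq\kappa/\alpha<1$, so the construction
continues for all $j$.

\smallskip
\noindent\emph{Step 2: the graphs converge.}
The function $R-h_{j+1}\circ\Theta$ vanishes on the graph of $h_j$, and its
$\rho$-derivative is $d-b\,h_{j+1}'\circ\Theta$. By \eqref{eq:basic},
\begin{equation}\label{eq:contr}
|R(\theta,\rho)-h_{j+1}(\Theta(\theta,\rho))|\leq\kappa\,|\rho-h_j(\theta)|
\quad\text{on } A.
\end{equation}
Taking $\rho=h_{j+1}(\theta)$ gives
$\|h_{j+2}-h_{j+1}\|\leq\kappa\|h_{j+1}-h_j\|$. So $h_j$ converges uniformly to
a function $h$. By continuity and compactness, $Q$ maps the graph of $h$ onto
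itself. Letting $j\to\infty$ in \eqref{eq:contr} gives (ii).

\smallskip
\noindent\emph{Step 3: the limit is $C^r$.}
Differentiating \eqref{eq:gt} repeatedly, we obtain
\begin{equation}\label{eq:jet}
h_{j+1}^{(k)}(\phi_j(\theta))
=S_k\big(\theta,h_j(\theta),\dots,h_j^{(k)}(\theta)\big),\qquad 1\leq k\leq r,
\end{equation}
where the functions $S_k(\theta,p_0,\dots,p_k)$ are given by
\[
S_1=\frac{c+dp_1}{a+bp_1},\qquad
S_{k+1}=\frac1{a+bp_1}\Big(\p_\theta S_k+\sum_{i=0}^kp_{i+1}\,\p_{p_i}S_k\Big),
\]
and $a,b,c,d$ are evaluated at $(\theta,p_0)$. Each $S_k$ is independent of $j$
and is of class $C^{r-k}$ on the set where $(\theta,p_0)\in A$ and
$|p_1|\leq1$. The recursion shows that
$\p_{p_{k+1}}S_{k+1}=\p_{p_k}S_k/(a+bp_1)$. Since $|S_1|\leq1$, it follows from
\eqref{eq:basic} and \eqref{eq:gap} that
\begin{equation}\label{eq:top}
|\p_{p_k}S_k|=\frac{|d-bS_1|}{(a+bp_1)^k}\leq\frac{\kappa}{\alpha^r}=:q<1 .
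\end{equation}

We claim that, for $0\leq k\leq r$, the sequence $(h_j^{(k)})_j$ is uniformly
bounded and equicontinuous. For $k=0$ this follows from Step 1. Let $k\geq1$
and assume the claim for all lower orders. By \eqref{eq:jet} and
\eqref{eq:top}, $\|h_{j+1}^{(k)}\|\leq q\|h_j^{(k)}\|+C_k$ with $C_k$
independent of $j$, so the sequence is bounded. The arguments of $S_k$ in
\eqref{eq:jet} thus stay in a compact box, on which $S_k$ is uniformly
continuous. Define the bounded nondecreasing function
\[
\Omega(s)=\sup\big\{|h_j^{(k)}(\theta)-h_j^{(k)}(\tilde\theta)|:
\ j\geq0,\ |\theta-\tilde\theta|\leq s\big\}.
\]
Two points at distance at most $\alpha s$ have preimages under $\phi_j$ at
distance at most $s$. Compare \eqref{eq:jet} at these preimages. By
\eqref{eq:top}, changing the last argument of $S_k$ contributes at most
$q\,\Omega(s)$. By the induction hypothesis, changing the other arguments
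contributes $o(1)$ as $s\to0$, uniformly in $j$ and in the points. Since
$h_0=0$, we conclude that
\[
\Omega(\alpha s)\leq q\,\Omega(s)+o(1).
\]
Thus $\Omega(0^+)\leq q\,\Omega(0^+)$, so $\Omega(0^+)=0$ and the claim is
proved. By the Arzel\`a--Ascoli theorem, a subsequence of $(h_j)$ converges in
$C^r$. Hence $h$ is $C^r$ and $|h'|\leq1$.

\smallskip
\noindent\emph{Step 4: the estimates.}
Step 1 now applies to $h$. So \eqref{eq:gt} holds with $h$ in place of both
$h_j$ and $h_{j+1}$, and with the diffeomorphism $\phi=\Theta(\cdot,h)$ in
place of $\phi_j$. Taking suprema,
\[
\|h\|\leq\|R(\cdot,0)\|+\kappa\|h\|,\qquad
\alpha\|h'\|\leq\|c(\cdot,h(\cdot))\|+\kappa\|h'\| .
\]
Since $1-\kappa\geq\alpha-\kappa\geq\eta$, this gives (i). Finally, along the
graph,
\[
DQ\,e_1=(a+bh')\,e_1\circ\phi,\qquad
DQ\,e_2=b\,e_1\circ\phi+(d-b\,h'\circ\phi)\,e_2,
\]
so (iii) follows from \eqref{eq:basic}.\qed

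\section*{Appendix: Expansion of the time-\texorpdfstring{$T$}{T} map}

We include the proof of Lemma~\ref{lem:exp} (compare \cite[Lemma 1]{LNT})
because we need the remainder in the $C^1$ norm.

\begin{proof}[Proof of Lemma \ref{lem:exp}]
The right-hand side of \eqref{eq:std} and its $x$-derivative are $O(\e)$ on a
compact neighborhood of $K$. So, for small $\e$, the solutions starting in $K$
exist on $[0,T]$, and (i) follows from Gronwall's inequality applied to the
variational equation.

Set $u=x(t,z,\e)-z$. Write $o_1(\e^k)$ for a function that, together with its
$z$-derivative, is $o(\e^k)$ uniformly on $[0,T]\times K$. The functions
$y_1,\dots,y_\ell$ are $C^1$ in $z$ by \eqref{eq:yi}. We prove by induction
that
\begin{equation}\label{eq:taylor}
u=\sum_{j=1}^k\frac{\e^j}{j!}\,y_j+o_1(\e^k),\qquad 0\leq k\leq\ell .
\end{equation}
The case $k=0$ follows from (i), and the case $k=\ell$ at $t=T$ is (ii).

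Assume \eqref{eq:taylor} for $k-1$. The integral form of \eqref{eq:std} gives
\begin{equation}\label{eq:int}
u=\sum_{i=1}^k\e^i\int_0^tF_i(s,z+u)\,ds+o_1(\e^k).
\end{equation}
Fix $i$ and put $n=k-i\leq k-1$. Let $E(s,z,u)$ be the remainder in the Taylor
expansion of $F_i(s,z+u)$ to degree $n$ in $u$. Since $F_i$ has $n+1$
continuous $x$-derivatives, $E$ and $\p_zE$ are $o(|u|^n)$, and $\p_uE$ is
$O(|u|^n)$. By (i), $E$ becomes $o_1(\e^n)$ along the solution. Inserting the
induction hypothesis in the Taylor polynomial and using \eqref{eq:bell}, we get
\[
F_i(s,z+u)=F_i(s,z)+\sum_{j=1}^{n}\frac{\e^j}{j!}\sum_{m=1}^j
\p_x^mF_i(s,z)\,B_{j,m}(y_1,\dots,y_{j-m+1})+o_1(\e^n).
\]
Substituting this in \eqref{eq:int} and comparing the coefficients with
\eqref{eq:yi} gives \eqref{eq:taylor} for $k$.
\end{proof}

\begin{remark}\label{rem:smooth}
The derivatives $\p_x^mF_i$ with $m>r$ serve only to define $g$ as a $C^1$
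field and to prove Lemma~\ref{lem:exp}(ii). The proof in \cite{PNC} starts
instead from the averaged form $\dot z=\e^\ell g(z)+\e^{\ell+1}r_\ell(t,z,\e)$,
with a $C^r$ right-hand side, obtained by a $T$-periodic change of variables
that is the identity at $t=0$. That premise also suffices here. The change of
variables does not alter $P_\e$, and Lemma~\ref{lem:exp} applies to the
averaged form with no further smoothness, because its terms of order less than
$\ell$ vanish.
\end{remark}

\end{document}
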